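\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lag}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Uniqueness and Resonances of Extremal Black Holes with Electric and Magnetic Charges in Nonlinear Electrodynamics}}
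\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when an extremal dyonic black hole of nonlinear electrodynamics (NLED) is determined by its horizon, with no assumption of spherical or axial symmetry. For every analytic Lagrangian $\lag(\FF,\GG)$ with a Maxwell limit and a strongly convex energy density, we derive the exact spectrum of coupled gravitational and electromagnetic perturbations of the near-horizon geometry. If no scaling exponent is a positive integer, every analytic solution with a static degenerate horizon coincides near that horizon with the spherical black hole or its throat. Conversely, integer exponents that satisfy an explicit inequality generate non-spherical analytic solutions of the full nonlinear equations. In Born--Infeld theory these two results cover all charges: uniqueness fails exactly on an explicit countable dense set. At all other charges, an analytic extremal horizon cannot belong to a configuration of Majumdar--Papapetrou type. We also obtain uniqueness for almost all charges in the quartic Euler--Heisenberg model, and non-uniqueness at special radii in Einstein--Maxwell--de Sitter theory.
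\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Charged black holes are a natural testing ground for the interaction of gravity with strong electromagnetic fields. In Einstein--Maxwell theory the extremal ones are special. They can be placed at arbitrary positions in static equilibrium, and the resulting Majumdar--Papapetrou spacetimes are analytic across every horizon~\cite{HartleHawking}. An extremal Reissner--Nordstr\"om (RN) horizon therefore does not determine the spacetime around it.

Maxwell's equations receive nonlinear corrections in strong fields, as in the Born--Infeld (BI)~\cite{BornInfeld} and Euler--Heisenberg (EH)~\cite{HeisenbergEuler} theories. Dyonic black holes in such theories go back to Garc\'ia, Salazar and Pleba\'nski~\cite{Garcia,Salazar} and are reviewed by Luo~\cite{Luo}, who lists solutions beyond spherical symmetry among the open problems. Within spherical symmetry, Russo and Townsend~\cite{RussoTownsend} determined the horizon structure for all causal theories. Kubiz\v{n}\'ak, Sv\'itek and Tahamtan~\cite{KST} completed Birkhoff's theorem by including the Bertotti--Robinson throats. Beyond spherical symmetry, multi-centre solutions are known in the conformal ModMax theory~\cite{BokulicHerdeiro}.

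Two developments outside NLED are closest to the present work. First, Katona and Lucietti~\cite{KatonaLucietti} proved that the extremal Schwarzschild--de Sitter solution and its throat are the only analytic vacuum spacetimes with $\Lambda>0$ that contain a compact static extremal horizon. Katona~\cite{Katona} extended this to Einstein--Maxwell theory with $\Lambda>0$, outside an exceptional set of horizon radii, and left open whether the exceptional radii carry further solutions. Second, Horowitz, Kolanowski and Santos~\cite{HKS} showed that non-integer scaling exponents make deformed extremal horizons singular. Shifts of these exponents have been computed perturbatively in effective field theory~\cite{HKRS,CdRT}. In NLED, master equations for purely electric or magnetic black holes are known~\cite{MorenoSarbach,NYS}, and the throat spectrum of one magnetic model appears in~\cite{Pradhan}.

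We treat dyons in a general theory, to all orders in the nonlinear coupling. For BI theory the result is complete. We use units $8\pi G=1$, write $\beta$ for the BI parameter, and set
\begin{equation}
\label{eq:Nlambda}
N=n(n+1),\qquad \lambda=\ell(\ell+1).
\end{equation}
An extremal BI dyon with charges $(Q,P)$ exists exactly when $z=(Q^2+P^2)/\beta^2$ exceeds $1$. Define
\begin{equation}
\label{eq:Zset}
\ZZ=\left\{\frac{(N+\lambda)(N+\lambda-2)}{\big[(n-\ell)^2-1\big]\big[(n+\ell+1)^2-1\big]}\ :\ n,\ell\in\mathbb{Z},\ \ \ell\ge1,\ \ n\ge\ell+2\right\}.
\end{equation}

\begin{theorem}
\label{thm:BI}
Consider Einstein--Born--Infeld theory with $\Lambda=0$, and charges with $z>1$.
\begin{enumerate}
\item[(i)] If $z^2\notin\ZZ$, in particular if $z^2$ is irrational, then every analytic solution containing a static degenerate horizon with these charges coincides near the horizon with the spherical extremal dyon or with its throat.
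\item[(ii)] If $z^2\in\ZZ$, there are analytic solutions containing such a horizon that are not spherically symmetric near it.
\end{enumerate}
\end{theorem}

The term \emph{static degenerate horizon} is defined in Section~\ref{sec:static}. The order-by-order strategy behind (i) is that of~\cite{KatonaLucietti,Katona}. The new ingredients are the exact dyonic spectrum for a general Lagrangian and a convergent construction of the resonant solutions. The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:action} sets up the field equations and shows that static degenerate horizons are round.
\item Section~\ref{sec:spectrum} derives the perturbation spectrum of the throat.
\item Section~\ref{sec:uniqueness} proves uniqueness at non-resonant charges.
\item Section~\ref{sec:existence} constructs non-spherical solutions at resonant charges.
\item Section~\ref{sec:models} applies the results to the BI, EH and Maxwell theories.
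\item Sections~\ref{sec:outlook} and~\ref{sec:conclusion} list open problems and conclude.
\end{itemize}

\section{Action Principle and Extremal Dyonic Solutions}
\label{sec:action}

\subsection{Field Equations in Hamiltonian Form}

We consider the action
\begin{equation}
\mathcal{S}=\int d^4x\sqrt{-g}\left[\tfrac12(R-2\Lambda)+\lag(\FF,\GG)\right],\qquad \Lambda\ge0,
\end{equation}
where $\FF=2(\mathbf{B}^2-\mathbf{E}^2)$ and $\GG=-4\,\mathbf{E}\cdot\mathbf{B}$. The field equations are
\begin{gather}
dF=0,\qquad dG=0,\qquad G=-4(\lag_\FF\,{*F}+\lag_\GG F),\label{eq:maxwell}\\
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}=-4\lag_\FF F_{\mu\kappa}F_\nu{}^{\kappa}+(\lag-\GG\lag_\GG)g_{\mu\nu}.\label{eq:einstein}
\end{gather}

A non-null field splits each tangent space into a timelike and a spacelike plane. Denote their metrics by $g_\parallel,g_\perp$ and their area forms by $\varepsilon,\omega$, with $*\omega=\varepsilon$. Then $F=-E\varepsilon+B\omega$ and $G=H\varepsilon+D\omega$, where $D=\partial\lag/\partial E$ and $H=-\partial\lag/\partial B$. The energy density is the Legendre transform
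\begin{equation}
\HH(u)=ED-\lag,\qquad u=(D,B),\qquad \nabla\HH=(E,H).
\end{equation}

\medskip\noindent\textbf{Standing assumptions.} The Lagrangian is real analytic, with $\lag=-\FF/4+\Ocal(\FF^2+\GG^2)$. The map $(E,B)\mapsto u$ is a diffeomorphism from the range of allowed fields onto a convex open set $U\ni0$. The Hessian $\HH''$ is positive definite on $U$. Neither parity nor duality invariance is assumed.
\medskip

Introduce
\begin{equation}
e=(H,-E),\qquad w=u\cdot\nabla\HH,\qquad p=w-\HH .
\end{equation}
Convexity gives $\HH,p,w>0$ for $u\neq0$. Since $w=-4\lag_\FF(E^2+B^2)$, we have $\lag_\FF<0$ throughout. The stress tensor is $T=-\HH g_\parallel+p\,g_\perp$. In terms of the doublet $\bF=(G,F)$, the field equations become
\begin{equation}
\label{eq:compact}
\bF=u\,\omega+e\,\varepsilon,\qquad d\bF=0,\qquad \mathrm{Ric}=(\Lambda+\HH)\,g-w\,g_\parallel .
\end{equation}
The charges of a closed surface $S$ are $q=(Q,P)=\frac1{4\pi}\int_S\bF$.

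\subsection{Extremal Black Holes and Their Throats}

The spherical solution of~\eqref{eq:compact} has $u=q/r^2$ and
\begin{equation}
\label{eq:spherical}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad (rf)'=1-r^2(\Lambda+\HH),\qquad (rf)''=2r(p-\Lambda).
\end{equation}
It is extremal at $r=r_0$ if $f(r_0)=0$ and $r_0^2(\Lambda+\HH)=1$. Every horizon value $u\in U\setminus\{0\}$ thus determines one extremal solution. For a real constant $\eta$ we write this solution in ingoing form,
\begin{equation}
\label{eq:geta}
g_\eta=-\frac{f(r)}{\eta^2}\,dv^2+2\,dv\,d\rho+r^2d\Omega^2,\qquad r=r_0+\eta\rho,
\end{equation}
and call its field strength $F_\eta$. All values $\eta\ne0$ describe the same black hole. The limit $\eta=0$ is the throat,
\begin{equation}
\label{eq:throat}
g_0=-\frac{\sigma}{r_0^2}\,\rho^2dv^2+2\,dv\,d\rho+r_0^2\,d\Omega^2,\qquad \sigma=r_0^2(p-\Lambda),
\end{equation}
on which $u$ is constant. For $\Lambda=0$ we have $\sigma=p/\HH>0$, and the throat is $\mathrm{AdS}_2\times S^2$.

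The perturbations will depend only on $\sigma$ and on the positive definite matrix
\begin{equation}
\label{eq:C}
C=\frac1w\begin{pmatrix}u\cdot\HH''u&u\cdot\HH''e\\ e\cdot\HH''u&e\cdot\HH''e\end{pmatrix},
\end{equation}
evaluated on the horizon. We denote its eigenvalues by $c_-\le c_+$. Maxwell theory has $C=I$.

\subsection{Static Degenerate Horizons}
\label{sec:static}

Let $K$ be a Killing field that preserves $F$ and generates a degenerate Killing horizon with a compact, connected, oriented cross-section $S$. In Gaussian null coordinates~\cite{KunduriLucietti}, $K=\partial_v$, the horizon is $\rho=0$, and
\begin{equation}
\label{eq:GNC}
g=\rho^2\Psi\,dv^2+2\,dv\,(d\rho+\rho\,\varpi_a dx^a)+\gamma_{ab}\,dx^adx^b .
\end{equation}
On the horizon $\mathrm{Ric}(K,K)=0$. Since $\lag_\FF\ne0$, this gives $F_{va}=0$ there. Hence, for
\begin{equation}
\phi_\alpha(v,\rho,x)=(v/\alpha,\ \alpha\rho,\ x),
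\end{equation}
the family of solutions $\phi_\alpha^*(g,F)$ is smooth in $\alpha$ up to $\alpha=0$. Its value at $\alpha=0$ is the near-horizon limit.

We call the horizon a \emph{static degenerate horizon} if $K$ is hypersurface orthogonal in this limit. Equivalently, $d\varpi=0$ and $d\Psi=\Psi\varpi$ on $S$. This holds whenever the spacetime is static with respect to $K$, but we do not require the spacetime itself to be static. The following proposition extends the Maxwell result of Chru\'sciel and Tod~\cite{ChruscielTod}.

\begin{proposition}
\label{prop:round}
The near-horizon limit of a static degenerate horizon with $q\neq0$ is the throat~\eqref{eq:throat}, for some $u\in U\setminus\{0\}$.
\end{proposition}

\begin{proof}
We work in the limit. The Einstein equations on $S$ read~\cite{KunduriLucietti}
\[
R_{ab}(\gamma)=\tfrac12\varpi_a\varpi_b-\nabla_{(a}\varpi_{b)}+(\Lambda+\HH)\gamma_{ab}.
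\]
The integral of the trace is positive, so $S$ is a sphere. We may therefore write $\varpi=-2\,d\ln\Gamma$ with $\Gamma>0$, and then $\Gamma^2\Psi$ is constant. With $\rho=\Gamma^2\hat\rho$, the metric is a warped product and the closed doublet takes the form
\[
g=\Gamma^2\big(\Gamma^2\Psi\,\hat\rho^2dv^2+2\,dv\,d\hat\rho\big)+\gamma,\qquad
\bF=\hat e\,dv\wedge d\hat\rho+\hat\rho\,dv\wedge d\hat e+u\,\omega,
\]
where $\hat e=(\hat e_G,\hat e_F)=\Gamma^2e$. The mixed components of the constitutive relation in~\eqref{eq:maxwell} give
\[
d\hat e_G=-4\big(\pm\lag_\FF\,{*_\gamma}d\hat e_F+\lag_\GG\,d\hat e_F\big).
\]
Wedging with $d\hat e_F$ and integrating yields $\int_S\lag_\FF|d\hat e_F|^2=0$. So $\hat e$ is constant, and it is nonzero because $q\ne0$. Thus $\Gamma^2\nabla\HH$ is a fixed vector, and $\HH$ is a positive function of $\Gamma$ with
\begin{equation}
\label{eq:decreasing}
\frac{d\HH}{d\Gamma}=-\frac2\Gamma\,\nabla\HH\cdot(\HH'')^{-1}\nabla\HH<0 .
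\end{equation}

The equations on $S$ now say that $R_{ab}(\gamma)-2\Gamma^{-1}\nabla_a\nabla_b\Gamma=(\Lambda+\HH)\gamma_{ab}$. Suppose that $\Gamma$ is not constant. Its Hessian is pure trace, so it has exactly two critical points and $\gamma$ is rotationally symmetric about them~\cite{Tashiro}. Explicitly,
\[
\gamma=\frac{d\Gamma^2}{\Phi(\Gamma)}+\Phi(\Gamma)\,d\varphi^2,\qquad \Gamma_1\le\Gamma\le\Gamma_2,
\]
where smoothness at the poles requires $\Phi(\Gamma_1)=\Phi(\Gamma_2)=0$ and $\Phi'(\Gamma_1)+\Phi'(\Gamma_2)=0$. The field equation becomes $(\Gamma\Phi)''=-2\Gamma(\Lambda+\HH)$.

Multiply it by $W=\Gamma_1^2+\Gamma_2^2-(\Gamma_1+\Gamma_2)\Gamma$ and integrate by parts. The boundary term is a multiple of $\Phi'(\Gamma_1)+\Phi'(\Gamma_2)$, so
\[
\int_{\Gamma_1}^{\Gamma_2}\Gamma W\,(\Lambda+\HH)\,d\Gamma=0 .
\]
The function $W$ changes sign once, from positive to negative, at some $\Gamma_*$. By~\eqref{eq:decreasing} the integral is at least
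\[
(\Lambda+\HH)\big|_{\Gamma_*}\int_{\Gamma_1}^{\Gamma_2}\Gamma W\,d\Gamma=(\Lambda+\HH)\big|_{\Gamma_*}\,\frac{(\Gamma_2^2-\Gamma_1^2)(\Gamma_2-\Gamma_1)^2}{6}>0 .
\]
This is a contradiction. Hence $\Gamma$ and $u$ are constant, and~\eqref{eq:compact} gives~\eqref{eq:throat}.
\end{proof}

\section{Perturbation Spectrum of the Throat: Complete Derivation}
\label{sec:spectrum}

In Sections~\ref{sec:spectrum}--\ref{sec:existence} we rescale so that $r_0=1$. This leaves $\sigma$ and $C$ unchanged and gives
\begin{equation}
\Lambda+\HH=1,\qquad w=1+\sigma .
\end{equation}
Indices $i,j$, the derivative $D_i$ and $\Box=D^iD_i$ refer to the $(v,\rho)$ factor $M$, which has $R_{ij}=-\sigma g_{ij}$. Indices $a,b$, the derivative $\nabla_a$ and $\Delta$ refer to the unit sphere. For one-forms on $M$ we define $\star V=\iota_V\varepsilon$ and $dV=(\curl V)\,\varepsilon$, so that $\star\star=1$ and $\curl{\star V}=\dv V$. The operators $*_S$ and $\curl_S$ are defined in the same way with $\omega$.

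\subsection{Linearized Equations}

The vectors $u$ and $e$ form a basis of $\mathbb{R}^2$, because $w\ne0$. Expanding the field perturbation in this basis and using~\eqref{eq:C}, we find
\begin{equation}
\delta u=a_1u+a_2e,\qquad \delta e=b_1e-b_2u,\qquad \begin{pmatrix}b_1\\b_2\end{pmatrix}=C\begin{pmatrix}a_1\\a_2\end{pmatrix}.
\end{equation}
Moreover $\delta\HH=wa_1$ and $\delta p=wb_1$. The doublet $\ba=(a_1,a_2)$ is gauge invariant, since $u$ is constant on the throat.

Let $h=\delta g$. An orthonormal coframe adapted to the principal planes of $F$ changes by
\[
\delta\vartheta^i=\tfrac12h^i{}_j\vartheta^j+s^i{}_a\vartheta^a,\qquad
\delta\vartheta^a=\tfrac12h^a{}_b\vartheta^b+t^a{}_i\vartheta^i,\qquad h_{ia}=s_{ia}+t_{ai},
\]
where $s$ and $t$ describe the tilt of the planes. Therefore
\begin{equation}
\delta\bF=u\Big[(a_1+\tfrac12h^a{}_a)\,\omega-b_2\,\varepsilon+t^a\wedge\iota_a\omega\Big]+e\Big[a_2\,\omega+(b_1+\tfrac12h^i{}_i)\,\varepsilon+s^i\wedge\iota_i\varepsilon\Big].
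\end{equation}
Each bracket must be closed, which gives
\begin{equation}
\label{eq:closed}
\begin{aligned}
D_i(a_1+\tfrac12h^a{}_a)&=\nabla^at_{ai},&\qquad *_S(\curl t)&=d_Sb_2,\\
\nabla_a(b_1+\tfrac12h^i{}_i)&=D^is_{ia},& \star(\curl_Ss)&=-d_Ma_2 .
\end{aligned}
\end{equation}
The linearized Einstein equations follow from~\eqref{eq:compact}:
\begin{equation}
\label{eq:linE}
\delta R_{ij}=-\sigma h_{ij}-wb_1g_{ij},\qquad \delta R_{ia}=h_{ia}-ws_{ia},\qquad \delta R_{ab}=h_{ab}+wa_1\gamma_{ab}.
\end{equation}

For a test field we have $h=0$ and $t=-s$, and~\eqref{eq:closed} implies
\begin{equation}
\label{eq:test}
\Box\ba+C\Delta\ba=0 .
\end{equation}
Thus $c_\pm$ are the squared speeds of the two photon polarizations along the sphere.

\subsection{Master Equations}

We say that a tensor field has \emph{degree} $\ell$ if it transforms in the spin-$\ell$ representation of the rotation group. Different degrees decouple. For $\ell\ge1$, let $\Delta Y=-\lambda Y$ and $\tilde Y=-{*_S}\,dY$. We use the Regge--Wheeler gauge
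\begin{equation}
h_{ij}=H_{ij}Y,\qquad h_{ia}=V_i\tilde Y_a,\qquad h_{ab}=\chi_1\gamma_{ab}Y,
\end{equation}
and now write $a_1,a_2,b_1,b_2$ for the coefficients of $Y$. The tilts are
\[
s_{ia}=s_i\nabla_aY+\tilde s_i\tilde Y_a,\qquad t_{ai}=h_{ia}-s_{ia}.
\]
With $H=H^i{}_i$ and $\nu=\curl V$, equations~\eqref{eq:closed} are equivalent to
\begin{equation}
\label{eq:M}
\lambda s=d(a_1+\chi_1),\qquad \lambda\tilde s=-{\star da_2},\qquad \Box(a_1+\chi_1)=\lambda\big(b_1+\tfrac12H\big),\qquad \Box a_2=\lambda(b_2-\nu).
\end{equation}
Inserting
$2\,\delta R_{\mu\nu}=\nabla^\kappa\nabla_\mu h_{\nu\kappa}+\nabla^\kappa\nabla_\nu h_{\mu\kappa}-\nabla^\kappa\nabla_\kappa h_{\mu\nu}-\nabla_\mu\nabla_\nu h^\kappa{}_\kappa$,
with four-dimensional derivatives, into~\eqref{eq:linE} gives
\begin{align}
&H=0,\qquad \dv V=0\qquad(\text{only for }\ell\ge2),\label{eq:E1}\\
&\Box\chi_1=(\lambda-2)\chi_1+\tfrac12\lambda H-2wa_1,\label{eq:E2}\\
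&\tfrac12\lambda H_{ij}-D_iD_j\chi_1+\big(\tfrac12\delta R_M+wb_1\big)g_{ij}=0,\label{eq:E3}\\
&D^jH_{ij}-D_iH-D_i\chi_1=-2ws_i,\label{eq:E4}\\
&(\lambda-2)V=\star d\nu-2w\tilde s.\label{eq:E5}
\end{align}
Here $\delta R_M=D^iD^jH_{ij}-\Box H+\sigma H$. The first two lines are the trace-free and trace parts of the $ab$ equation. The third is the $ij$ equation, and the last two are the two parities of the $ia$ equation.

\subsubsection{The Case $\ell\ge2$}

Define $\chi_2=(\lambda\nu+2wa_2)/(\lambda-2)$. The trace-free part of~\eqref{eq:E3}, together with~\eqref{eq:E5}, determines the metric perturbation:
\begin{equation}
\label{eq:reconstruct}
H_{ij}=\frac2\lambda\Big(D_iD_j\chi_1-\tfrac12g_{ij}\Box\chi_1\Big),\qquad V=\frac1\lambda\,{\star d\chi_2}.
\end{equation}
The curl of the second formula gives $\Box\chi_2=\lambda\nu$. Combining this with~\eqref{eq:M} and~\eqref{eq:E2}, we obtain for $\bchi=(\chi_1,\chi_2)$
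\begin{equation}
\label{eq:master}
\Box\bchi=(\lambda-2)\bchi-2w\,\ba,\qquad \Box(\ba+\bchi)=\lambda\,C\ba .
\end{equation}

Conversely, given a solution of~\eqref{eq:master}, define $H_{ij},V,s,\tilde s$ by~\eqref{eq:reconstruct} and~\eqref{eq:M}. Then
\[
D^jH_{ij}=\lambda^{-1}D_i(\Box\chi_1-2\sigma\chi_1)=D_i\chi_1-2ws_i,
\]
which is~\eqref{eq:E4}. Its divergence gives $\delta R_M=\Box\chi_1-2wb_1$, which is the trace of~\eqref{eq:E3}. The remaining equations hold by construction.

A constant rotation diagonalizes $C$ and splits~\eqref{eq:master} into two systems, one for each $c=c_\pm$. The eigenvalues $m$ of $\Box$, that is, the squared masses on $M$, satisfy
\begin{equation}
\label{eq:mass}
(m-\lambda c)(m-\lambda+2)=2wm .
\end{equation}
The left side is smaller than the right side at $m=\lambda c$, so the roots are real and distinct. Their sum and product are positive, so both are positive. Every eigenvector has $\ba\ne0$ and $\bchi\ne0$.

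\subsubsection{The Case $\ell=1$}

Here $\lambda=2$, and the extra gauge freedom allows us to set $\chi_1=0$. Equations~\eqref{eq:E2} and~\eqref{eq:E3} give $H_{ij}=wa_1g_{ij}$. Equation~\eqref{eq:E5} says that $\nu+wa_2$ is constant. This constant vanishes for all the modes considered below, which scale nontrivially with $\rho$. Then~\eqref{eq:M} becomes
\begin{equation}
\label{eq:dipole}
\Box\ba=2(C+w)\,\ba .
\end{equation}
Equation~\eqref{eq:E4} holds identically, and the trace of~\eqref{eq:E3} is the first component of~\eqref{eq:dipole}. The masses $m=2(c+w)$ are the nonzero roots of~\eqref{eq:mass}.

\subsection{Stationary Modes and Resonances}

A $K$-invariant tensor $T$ has \emph{weight} $n$ if $\phi_\alpha^*T=\alpha^nT$. Its components in the coframe $(\rho\,dv,\ d\rho/\rho,\ dx^a)$ are then proportional to $\rho^n$. Since $\Box\rho^n=\sigma N\rho^n$, we set $m=\sigma N$ and $w=1+\sigma$ in~\eqref{eq:mass}. For $\sigma>0$, the scaling exponents $n$ are therefore the roots of
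\begin{equation}
\label{eq:dispersion}
\boxed{\ \Xi(n,\ell;c)\equiv\sigma^2N(N-2)-\sigma(1+c)\,N\lambda+c\,\lambda(\lambda-2)=0,\qquad c=c_\pm,\ }
\end{equation}
with the root $N=0$ discarded when $\ell=1$. For $c=1$ this reproduces the Einstein--Maxwell exponents of~\cite{HKS}. For $c=\sigma=1$ it gives the RN values $n=\ell\pm1$.

We call a pair of integers $n,\ell\ge1$ a \emph{resonance} if $\sigma>0$ and~\eqref{eq:dispersion} holds for $c_+$ or for $c_-$. Because all masses are positive, this is the same as requiring $\sigma N$ to be one of the masses at degree $\ell$.

\begin{lemma}
\label{lem:kernel}
Consider solutions $(h,\delta F)$ of the linearized equations with integer weight $n\ge1$, degree $\ell\ge0$ and $h_{\rho\mu}=0$. If $n=1$, assume also that $h^a{}_a=0$.
\begin{enumerate}
\item[(i)] If $(n,\ell)$ is not a resonance, the solution vanishes.
\item[(ii)] If $(n,\ell)$ is a resonance and $n\ge2$, a nonzero solution exists.
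\end{enumerate}
\end{lemma}

\begin{proof}
A vector field of weight $n$ has the form $\xi=\rho^{n-1}\psi\,\partial_v+\rho^{n+1}j\,\partial_\rho+\rho^nZ^a\partial_a$, where $\psi,j,Z$ are fields on the sphere. The components $\rho\rho$, $\rho a$ and $\rho v$ of $L_\xi g_0$ are
\begin{equation}
\label{eq:gauge}
2(n-1)\rho^{n-2}\psi,\qquad \rho^{n-1}(nZ_a+\nabla_a\psi),\qquad \rho^n\big[(n+1)j-\sigma(n-1)\psi\big].
\end{equation}
For $n\ge2$ this triangular system is invertible. So every mode of weight $n$ can be brought to the gauge $h_{\rho\mu}=0$ in exactly one way. Applying this to a mode of~\eqref{eq:master} or~\eqref{eq:dipole} proves (ii). The result is nonzero because $\ba\ne0$.

For (i), first let $\ell\ge1$. The vector field that leads to the gauge of the previous subsection is built from the harmonic coefficients of $h$ and their derivatives, so it has weight $n$. The master fields are multiples of $\rho^n$, and they vanish because $\sigma N$ is not a mass. For $\ell\ge2$ this gives $h=0$ in that gauge. For $\ell=1$ it leaves a closed one-form $V$ of weight $n$. Such a form is a multiple of $d(\rho^n)$ and is removed by a vector field proportional to $\rho^n\tilde Y^a$. Once $h=0$ and $\ba=0$, equations~\eqref{eq:linE} give $s=t=0$, so $\delta F=0$.

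The original solution is therefore $L_\xi(g_0,F_0)$, with~\eqref{eq:gauge} equal to zero. If $n\ge2$, then $\xi=0$. If $n=1$, then
\begin{equation}
\label{eq:super}
\xi=\psi\,\partial_v-\rho\,\nabla^a\psi\,\partial_a,\qquad h_{ab}=-2\rho\,\nabla_a\nabla_b\psi .
\end{equation}
The trace condition gives $\Delta\psi=0$, so again $\xi=0$.

Finally, let $\ell=0$. Then $h=h_{vv}dv^2+\chi_1\gamma$ and $s=t=0$. Equations~\eqref{eq:closed} make $a_1+\chi_1$ and $a_2$ constant, hence zero. The $\rho\rho$ component of~\eqref{eq:E3}, with $\lambda=0$, gives $\partial_\rho^2\chi_1=0$. Thus $\chi_1=0$ for $n\ge2$, and for $n=1$ this holds by assumption. The trace of~\eqref{eq:E3} now gives $\delta R_M=\partial_\rho^2h_{vv}=0$. Since $h_{vv}\propto\rho^{n+2}$, it vanishes.
\end{proof}

\section{Uniqueness at Non-Resonant Charges}
\label{sec:uniqueness}

We now pass to the nonlinear equations. No condition at infinity is imposed.

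\begin{theorem}
\label{thm:unique}
Let $(g,F)$ be a smooth solution containing a static degenerate horizon with $q\ne0$. Suppose that its throat has no resonances, as is automatic if $\sigma\le0$. Then, in suitable Gaussian null coordinates and for some $\eta$, the solution agrees with $(g_\eta,F_\eta)$ to infinite order on the horizon. If the solution is analytic, it equals $(g_\eta,F_\eta)$ in a neighbourhood of the horizon.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:round}, the Taylor expansion of $\phi_\alpha^*(g,F)$ in $\alpha$ starts with the throat. Its coefficient of order $n$ has weight $n$.

We first choose the cross-section, following~\cite{LiLucietti,Katona}. After the rescaling $\phi_\alpha$, a displacement of the section by $\psi(x)$ along $K$ becomes a displacement by $\alpha\psi$. At first order in $\alpha$ it therefore acts, up to sign, by~\eqref{eq:super}. By solving a Poisson equation on the sphere, we can make $\gamma^{ab}\partial_\rho\gamma_{ab}$ constant at $\rho=0$. Call this constant $4\eta$. The section so chosen is unique up to translation along $K$. If the solution is analytic, so are the section and the coordinates.

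Suppose that the Taylor coefficients of $\phi_\alpha^*(g,F)$ and $\phi_\alpha^*(g_\eta,F_\eta)$ agree below order $n\ge1$. Both families solve the field equations for every $\alpha$. The difference of their coefficients of order $n$ therefore solves the equations linearized about the throat. It has weight $n$ and satisfies $h_{\rho\mu}=0$. For $n=1$ it also satisfies $h^a{}_a=0$, by the choice of $\eta$. Lemma~\ref{lem:kernel}, applied to each degree, shows that the difference vanishes.

By induction all coefficients agree. These coefficients contain all $\rho$-derivatives of $g$ and $F$ on the horizon, so both statements follow.
\end{proof}

\section{Non-Spherical Solutions at Resonant Charges}
\label{sec:existence}

A resonance gives a smooth linear deformation of the throat. To integrate it we must avoid obstructions at higher orders and prove convergence. Both can be done when the harmonics generated by the nonlinear terms stay away from further roots of~\eqref{eq:dispersion}. This is analogous to Poincar\'e's condition that excludes small divisors in normal form theory.

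\begin{theorem}
\label{thm:exist}
Suppose that the throat has a resonance $(n_0,\ell_0)$ with $n_0\ge2$ and
\begin{equation}
\label{eq:cone}
\ell_0^2\,\max(1,c_+)<\sigma n_0^2 .
\end{equation}
Then for every $\eta$ there is an analytic solution, defined in a neighbourhood of a static degenerate horizon, that agrees with $(g_\eta,F_\eta)$ in weights zero and one. It is not related to any of the solutions~\eqref{eq:geta} by a diffeomorphism near the horizon that preserves $K$ up to a constant factor.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Choice of the Mode}

Put $\theta=\ell_0/n_0$. For weights $k\ge1$ and degrees $L\le\theta k$, write $\tau=L/k$. Then, uniformly in $L$,
\[
k^{-4}\,\Xi(k,L;c)=(\sigma-\tau^2)(\sigma-c\tau^2)+\Ocal(k^{-1}).
\]
By~\eqref{eq:cone} the leading term is bounded away from zero for $0\le\tau\le\theta$. So the cone $L\le\theta k$ contains only finitely many resonances. Let $(n,\ell)$ be one of largest weight. Then $n\ge2$, and the cone contains no resonance with $k>n$.

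\subsection{The Reduced System}

We look for a solution of the form
\begin{equation}
\label{eq:ansatz}
\begin{aligned}
g&=g_0+X^{(1)}\rho^2dv^2+2X^{(2)}_a\rho\,dv\,dx^a+X^{(3)}_{ab}dx^adx^b,\\
F&=F_0+dA,\qquad A=X^{(4)}\rho\,dv+X^{(5)}_adx^a .
\end{aligned}
\end{equation}
The collection $X=(X^{(1)},\dots,X^{(5)})$ is a series $\sum_{k\ge1}\rho^kX_k$ whose coefficients are tensor fields on the sphere. If the series converges, $\rho=0$ is a static degenerate horizon with the given throat.

The spherical solution has this form, with a series $X_\eta$ in powers of $\eta\rho$. So does the resonant mode of Lemma~\ref{lem:kernel}(ii), with $A=\int_0^\rho\iota_{\partial_\rho}\delta F\,d\rho$. We denote that mode by $X_{\rm res}$.

Let $\EE^{\mu\nu}$ be the difference of the two sides of~\eqref{eq:einstein}, and let $\JJ^\mu$ be the vector dual to $dG$. We impose only the equations with no index $\rho$:
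\begin{equation}
\label{eq:reduced}
\RR(X)\equiv\big(\rho^2\EE^{vv},\ \rho\,\EE^{va},\ \EE^{ab},\ \rho\,\JJ^v,\ \JJ^a\big)=0 .
\end{equation}
These have the same tensor types as the unknowns. By the scaling and rotational invariance of the throat, $\RR$ is an analytic covariant function of $X$ and of its derivatives $\rho\partial_\rho$ and $\nabla$ up to second order. It has no explicit dependence on $\rho$.

The omitted equations follow from the Bianchi identities, as in the Bondi--Sachs formalism. Here $\sqrt{-g}=\sqrt\gamma$. Given~\eqref{eq:reduced}, the identity $\nabla_\mu\JJ^\mu=0$ becomes $\partial_\rho(\sqrt\gamma\,\JJ^\rho)=0$. Since $\JJ^\rho$ vanishes at $\rho=0$, we get $\JJ=0$, and hence $\nabla_\mu\EE^\mu{}_\nu=0$.

Only the components $\EE^{\rho\mu}$ can be nonzero, and the $g_{\rho\mu}$ are constant. So the term $\EE^{\mu\kappa}\partial_\nu g_{\mu\kappa}$ drops out of the divergence, leaving
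\[
\partial_\rho(\sqrt\gamma\,\EE^\rho{}_\rho)=0,\qquad \partial_\rho(\sqrt\gamma\,\EE^\rho{}_a)=0,\qquad \partial_\rho(\sqrt\gamma\,\EE^\rho{}_v)+\partial_a(\sqrt\gamma\,\EE^{\rho a})=0 .
\]
All $\EE^\rho{}_\mu$ vanish at $\rho=0$, because $X=\Ocal(\rho)$. Integrating the three equations in turn gives $\EE^{\rho v}=0$, then $\EE^{\rho a}=0$, and then $\EE^{\rho\rho}=0$. The same argument applies to the linearized equations.

\subsection{Inverse of the Linear Operator}

Let $\TT_k$ be the linearization of $\RR$ at $X=0$, acting on the coefficient $X_k$. On each spherical harmonic of degree $L$ it is a square matrix $\TT_{k,L}$. We claim that
\begin{equation}
\label{eq:inverse}
\|\TT_{k,L}^{-1}\|\le\mathrm{const}\cdot k^{-2}\qquad\text{for }k>n,\quad L\le\theta k .
\end{equation}

An element of the kernel solves all the linearized equations, so $h=0$ and $dA=0$ by Lemma~\ref{lem:kernel}(i). Since $A_\rho=0$ and $A$ has positive weight, $A=0$. Each of these matrices is therefore invertible, and it remains to consider large $k$.

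On normalized spin-weighted harmonics of degree $L$, the raising and lowering parts of $\nabla$ act by factors $\pm L+\Ocal(1)$. Hence
\[
k^{-2}\,\TT_{k,L}=\Pi(L/k)+\Ocal(k^{-1}),
\]
where $\Pi(\tau)$ is the principal symbol at the complex covector $\zeta=d\rho/\rho+i\tau\hat n$, and $\hat n$ is a unit covector on the sphere. For $L\le1$ some spin weights are absent, and the limit is a restriction of $\Pi(0)$, which preserves spin weight. By compactness, it suffices to show that $\Pi(\tau)$ is injective for $0\le\tau\le\theta$.

The symbol is block diagonal, because $\EE$ contains only first derivatives of $A$, and $\JJ$ only first derivatives of $g$. On the symbols, the Bianchi identities read $\zeta_\mu\EE^{\mu\nu}=0$ and $\zeta_\mu\JJ^\mu=0$. Since $\zeta_\rho\ne0$, an element of the kernel of $\Pi(\tau)$ is annihilated by the symbols of all the field equations.

\begin{itemize}
\item \textbf{Gravitational block.} We have $g_0^{\mu\nu}\zeta_\mu\zeta_\nu=\sigma-\tau^2\ne0$. Vanishing of the Ricci symbol then gives $h_{\mu\nu}=\zeta_\mu y_\nu+\zeta_\nu y_\mu$ for some $y$. The conditions $h_{\rho\mu}=0$ force $y=0$.
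\item \textbf{Electromagnetic block.} The symbol of~\eqref{eq:test} gives $(\sigma-\tau^2C)\ba=0$, so $\ba=0$ by~\eqref{eq:cone}. Equations~\eqref{eq:closed} then give $\zeta^it_{ai}=0$ and $\varepsilon^{ij}\zeta_it_{aj}=0$. Since $\zeta^i\zeta_i=\sigma\ne0$, we get $t=0$. Thus $\zeta\wedge A=0$, and $A_\rho=0$ forces $A=0$.
\end{itemize}
This proves~\eqref{eq:inverse}.

\subsection{Convergence}

We give tensor fields on the sphere the Sobolev norm $H^2$, chosen so that different degrees are orthogonal and it equals $1+L(L+1)$ times the $L^2$ norm on degree $L$. For $j=0,1,2$, let $\mathcal{B}_j$ be the Banach space of series $X=\sum_{k\ge1}\rho^kX_k$ in which $X_k$ contains only degrees $L\le\theta k$, with norm
\[
\|X\|_j=\sum_{k\ge1}k^j\,\|X_k\|_{H^2}.
\]
Let $\mathcal{B}_j^{>n}$ be the subspace with $X_k=0$ for $k\le n$.

Under products, weights add and degrees at most add. Since $H^2(S^2)$ is an algebra, products are bounded on $\mathcal{B}_0$. Both $\rho\partial_\rho$ and $\nabla$ are bounded from $\mathcal{B}_j$ to $\mathcal{B}_{j-1}$; for $\nabla$ this uses the restriction $L\le\theta k$. Hence $\RR$ is an analytic map from a neighbourhood of $0$ in $\mathcal{B}_2$ to $\mathcal{B}_0$.

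For small $\eta$ and $\mu$, consider
\[
(\eta,\mu,X')\longmapsto\RR\big(X_\eta+\mu X_{\rm res}+X'\big),\qquad X'\in\mathcal{B}_2^{>n}.
\]
This map takes values in $\mathcal{B}_0^{>n}$, because $\RR(X_\eta)=0$ and $X_{\rm res}$ solves the linear equations in weight $n$. By~\eqref{eq:inverse}, its derivative with respect to $X'$ at the origin is an isomorphism $\mathcal{B}_2^{>n}\to\mathcal{B}_0^{>n}$. The implicit function theorem gives a solution for all small $(\eta,\mu)$. Rescaling by $\phi_\alpha$ then gives every value of $\eta$.

The solution is analytic in the angles as well as in $\rho$. In any system of Euler angles, the frame components of $X_k$ are trigonometric polynomials of degree at most $\theta k$ in each angle, bounded uniformly in $k$. If the imaginary parts of the angles are at most $\delta$, these components are $\Ocal(e^{3\theta k\delta})$. The series therefore converges on a complex neighbourhood of the horizon.

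Finally, take $\mu\ne0$. The weight-one part of the solution is that of $g_\eta$, so $v=0$ is the distinguished section found in the proof of Theorem~\ref{thm:unique}. An equivalence with a spherical solution would preserve the associated Gaussian null coordinates, up to a scaling, a translation of $v$ and an isometry of the sphere. Every $X_k$ would then have degree zero. But the weight-$n$ term contains $\mu X_{\rm res}$, which has degree $\ell\ge1$. This completes the proof of Theorem~\ref{thm:exist}. \qed

\section{Applications to Specific Models}
\label{sec:models}

\subsection{Born--Infeld Dyons}

We set $\Lambda=0$. The BI theory is defined by
\begin{equation}
\lag=\frac1{\beta^2}\left(1-\sqrt{1+\tfrac12\beta^2\FF-\tfrac1{16}\beta^4\GG^2}\right),\qquad \HH=\frac1{\beta^2}\left(\sqrt{1+\beta^2|u|^2}-1\right),
\end{equation}
and it satisfies the standing assumptions with $U=\mathbb{R}^2$. Equations~\eqref{eq:throat} and~\eqref{eq:C}, with $r_0^2\HH=1$ and $q=r_0^2u$, give
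\begin{equation}
\label{eq:BIdata}
\sigma=\frac1{\sqrt{1+\beta^2|u|^2}},\qquad C=\sigma^2I,\qquad r_0^2=\frac{\beta^2\sigma}{1-\sigma},\qquad z=\frac{1+\sigma}{1-\sigma}.
\end{equation}
As $\sigma$ ranges over $(0,1)$, $z$ ranges over $(1,\infty)$, in agreement with~\cite{KST}. Dividing~\eqref{eq:dispersion} by $\sigma^2N\lambda$, we obtain
\begin{equation}
\label{eq:BIdisp}
\frac{N-2}{\lambda}+\frac{\lambda-2}{N}=\sigma+\frac1\sigma=2\,\frac{z^2+1}{z^2-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BI}]
Equation~\eqref{eq:BIdisp} is symmetric under $n\leftrightarrow\ell$. Its left side is less than $2$ for $n=\ell$ and equals $2$ for $|n-\ell|=1$, while its right side exceeds $2$. So the throat has a resonance if and only if it has one with $n\ge\ell+2$. Solving for $z^2$ and using
\[
(N-\lambda)^2-2(N+\lambda)=\big[(n-\ell)^2-1\big]\big[(n+\ell+1)^2-1\big],
\]
we see that this happens exactly when $z^2\in\ZZ$. Part (i) now follows from Theorem~\ref{thm:unique}.

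For part (ii), take a resonance with $n\ge\ell+2$. Equation~\eqref{eq:BIdisp} gives $\sigma+1/\sigma<N/\lambda+\lambda/N$. Since $x+1/x$ increases for $x>1$,
\[
\frac1\sigma<\frac N\lambda<\frac{n^2}{\ell^2}.
\]
As $c_+<1$, this is condition~\eqref{eq:cone}, and Theorem~\ref{thm:exist} applies.
\end{proof}

For example, $(n,\ell)=(3,1)$ gives $z^2=7/3$. The set $\ZZ$ is dense in $(1,\infty)$: as $n,\ell\to\infty$ with $n/\ell\to x>1$, the corresponding $z$ tends to $(x^2+1)/(x^2-1)$.

\subsubsection{Absence of Multi-Centre Solutions}

In a static spacetime a degenerate horizon appears as a cylindrical end of the spatial slice. The local theorem then has a global consequence.

\begin{corollary}
\label{cor:global}
Consider an analytic static Einstein--Born--Infeld solution with $\Lambda=0$, whose spatial slice $\Sigma$ is connected and complete and has an asymptotically flat end. Suppose that another end is a degenerate horizon with compact cross-section, across which the solution extends analytically, and that this horizon has $q\ne0$ and $z^2\notin\ZZ$. Then the solution is the exterior of a single spherical extremal dyon.
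\end{corollary}

\begin{proof}
By Theorem~\ref{thm:BI}, the horizon end has the metric $dl^2+r(l)^2d\Omega^2$ induced by some $g_\eta$ on $\rho>0$. The normal exponential map of one of its spheres is an analytic map $\mathbb{R}\times S^2\to\Sigma$. By analytic continuation, it pulls the solution back to the spherical one as long as $r(l)>0$.

Suppose that $\eta<0$. By~\eqref{eq:spherical}, $rf$ is positive and grows as $r$ decreases from $r_0$. So $r$ reaches zero at finite $l$, where the sectional curvature $(1-f)/r^2$ diverges. This is impossible in the complete manifold $\Sigma$.

If $\eta\ge0$, the map is a local isometry from a complete manifold, hence a covering. The case $\eta=0$ is excluded, since a quotient of the round cylinder has no asymptotically flat end.

For $\eta>0$, the function $rf$ is convex and has a double zero at $r_0$, so $f$ increases strictly for $r>r_0$. Since $g(K,K)=-f/\eta^2$, points with the same image lie on the same sphere $l=\mathrm{const}$. The spheres in the horizon end are embedded, so the covering has one sheet.
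\end{proof}

\subsubsection{Tidal Forces}

The spectrum also describes the deformations that regularity excludes. For $\ell\ge2$ and real $n$, equations~\eqref{eq:reconstruct} give the gauge-invariant trace-free tidal tensor along the ingoing null geodesics:
\begin{equation}
\delta R_{\rho a\rho b}^{\rm TF}=-\frac{n(n-1)}{\lambda\rho^2}\Big[\chi_1(\nabla_a\nabla_bY)^{\rm TF}\pm\chi_2\nabla_{(a}\tilde Y_{b)}\Big],\qquad \bchi\propto\rho^n .
\end{equation}
The sign depends on the orientation. For $\ell=2$, the left side of~\eqref{eq:BIdisp} decreases from $\infty$ to $2$ as $N$ runs from $0$ to $2$. Every BI throat therefore has a quadrupole exponent with
\begin{equation}
0<n<1,\qquad n=1-\frac{8}{5z^2}+\Ocal(z^{-4})\quad\text{as }z\to\infty .
\end{equation}
In this linear mode the metric perturbation vanishes at the horizon, while the tidal force diverges as $\rho^{n-2}$. The singular behaviour found in~\cite{HKS} for $\Lambda<0$ thus occurs at $\Lambda=0$ for every extremal BI dyon.

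\subsection{Generic Theories and the Euler--Heisenberg Model}

We keep $\Lambda=0$. The following criterion reduces generic uniqueness to a single family of identities.

\begin{proposition}
\label{prop:generic}
The resonant horizon values form a set of measure zero in $U$, unless for some integer $j$ with $|j|\ge2$
\begin{equation}
\label{eq:identity}
\det\big[2(C-\sigma^2)-j(1-\sigma)(\sigma-C)\big]=0\qquad\text{for all }u\in U\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
For each $(n,\ell)$, the function $\det\Xi(n,\ell;C)$ is analytic on the connected set $U\setminus\{0\}$. Its zero set has measure zero unless it vanishes identically. As $u\to0$ we have $\sigma\to1$ and $C\to I$, so it can vanish identically only if $n=\ell\pm1$.

In those cases $N=j(j-1)$ and $\lambda=j(j+1)$, with $j=\ell$ for $n=\ell-1$ and $j=-\ell-1$ for $n=\ell+1$. Then
\[
\Xi=j(j^2-1)\big[2(c-\sigma^2)-j(1-\sigma)(\sigma-c)\big].
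\]
There are only countably many pairs $(n,\ell)$, so the claim follows.
\end{proof}

Consider $\lag=-\FF/4+\alpha_1\FF^2+\alpha_2\GG^2$ with $\alpha_1>0$, on a small disc $U$. The quartic EH model has $\alpha_2/\alpha_1=7/4$. On the line $D=0$ the matrix $C$ is diagonal. With $y=16\alpha_1B^2$,
\[
\sigma=\frac{2-3y}{2-y},\qquad C_{11}=\frac{1-3y}{1-y},\qquad C_{22}=\frac{1-y}{1-y+2y\,\alpha_2/\alpha_1}.
\]
The two factors of the determinant in~\eqref{eq:identity} are
\[
\frac{4y^2\,(3y-4-j)}{(1-y)(2-y)^2}\qquad\text{and}\qquad 4\Big(1-\frac{\alpha_2}{\alpha_1}\Big)y+\Ocal(y^2).
\]
If $\alpha_2\ne\alpha_1$, neither vanishes identically. So Theorem~\ref{thm:unique} applies to almost all extremal EH dyons with horizon field in $U$.

\subsection{Maxwell Theory with a Cosmological Constant}

For Maxwell theory, $C=I$ and $\sigma=1-2\Lambda r_0^2$. When $\Lambda>0$, Theorem~\ref{thm:unique} reduces to the theorem of Katona~\cite{Katona}, while Theorem~\ref{thm:exist} addresses the exceptional radii left open there.

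The larger root of~\eqref{eq:mass} is
\[
m=\lambda+\sigma+\sqrt{\sigma^2+2\lambda(1+\sigma)}>\lambda .
\]
A resonance on this branch has $\sigma N>\lambda$ with $0<\sigma<1$. Hence $n>\ell$ and $n^2/\ell^2>N/\lambda>1/\sigma$, so~\eqref{eq:cone} holds. Every such resonance therefore implies the existence of non-spherical analytic solutions. For example, $\ell=1$ gives the radii
\begin{equation}
\Lambda r_0^2=\frac12-\frac{2}{(n-1)(n+2)},\qquad n=3,4,\dots
\end{equation}
The genericity assumption in~\cite{Katona} thus cannot be removed.

\section{Open Problems and Future Directions}
\label{sec:outlook}

Our results leave the following questions open.
\begin{itemize}
\item \textbf{Remaining resonances.} Outside BI theory, a throat may have resonances none of which meets the hypotheses of Theorem~\ref{thm:exist}. Neither of our general theorems covers this case.
\item \textbf{Global extension.} The solutions of Theorem~\ref{thm:exist} are constructed near the horizon. We do not know whether any of them is asymptotically flat when the theory is nonlinear.
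\item \textbf{Lower regularity.} For smooth solutions we prove agreement only to infinite order on the horizon. Corollary~\ref{cor:global} does not exclude equilibria whose horizons are not analytic.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

The deformations of an extremal dyonic throat in NLED are governed by the single relation~\eqref{eq:dispersion}. It involves only the ratio $\sigma$ of the two curvatures and the two photon speeds. When it has no solution in positive integers, the horizon forces every analytic solution containing it to be spherically symmetric nearby. Integer solutions that satisfy~\eqref{eq:cone} with $n\ge2$ lead instead to non-spherical solutions of the nonlinear equations. For Born--Infeld theory these alternatives are exhaustive, and uniqueness holds exactly when $(Q^2+P^2)^2/\beta^4$ lies outside the set~\eqref{eq:Zset}.

\begin{thebibliography}{99}

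\bibitem{HartleHawking} J.~B. Hartle and S.~W. Hawking, Solutions of the Einstein--Maxwell equations with many black holes, Commun. Math. Phys. \textbf{26} (1972) 87.

\bibitem{BornInfeld} M. Born and L. Infeld, Foundations of the new field theory, Proc. R. Soc. A \textbf{144} (1934) 425.

\bibitem{HeisenbergEuler} W. Heisenberg and H. Euler, Folgerungen aus der Diracschen Theorie des Positrons, Z. Phys. \textbf{98} (1936) 714.

\bibitem{Garcia} A. Garc\'ia, H. Salazar and J.~F. Pleba\'nski, Type-D solutions of the Einstein and Born--Infeld nonlinear-electrodynamics equations, Nuovo Cim. B \textbf{84} (1984) 65.

\bibitem{Salazar} H. Salazar, A. Garc\'ia and J.~F. Pleba\'nski, Duality rotations and type D solutions to Einstein equations with nonlinear electromagnetic sources, J. Math. Phys. \textbf{28} (1987) 2171.

\bibitem{Luo} S. Luo, Black hole solutions with electric and magnetic charges in nonlinear electrodynamics, arXiv preprint (2024).

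\bibitem{RussoTownsend} J.~G. Russo and P.~K. Townsend, Black holes and causal nonlinear electrodynamics, arXiv:2601.07789.

\bibitem{KST} D. Kubiz\v{n}\'ak, O. Sv\'itek and T. Tahamtan, Bertotti--Robinson and Bonnor--Melvin universes in nonlinear electrodynamics, arXiv:2605.01811.

\bibitem{BokulicHerdeiro} A. Bokuli\'c and C.~A.~R. Herdeiro, Exact multiblack hole spacetimes in Einstein--ModMax theory, arXiv:2501.04779.

\bibitem{KatonaLucietti} D. Katona and J. Lucietti, Uniqueness of the extremal Schwarzschild de Sitter spacetime, arXiv:2309.04238.

\bibitem{Katona} D. Katona, Uniqueness of extremal charged black holes in de Sitter, arXiv:2403.08467.

\bibitem{HKS} G.~T. Horowitz, M. Kolanowski and J.~E. Santos, Almost all extremal black holes in AdS are singular, arXiv:2210.02473.

\bibitem{HKRS} G.~T. Horowitz, M. Kolanowski, G.~N. Remmen and J.~E. Santos, Extremal Kerr black holes as amplifiers of new physics, arXiv:2303.07358; Sudden breakdown of effective field theory near cool Kerr--Newman black holes, arXiv:2403.00051.

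\bibitem{CdRT} C.~Y.-R. Chen, C. de Rham and A.~J. Tolley, Deformations of extremal black holes and the UV, arXiv:2408.05549.

\bibitem{MorenoSarbach} C. Moreno and O. Sarbach, Stability properties of black holes in self-gravitating nonlinear electrodynamics, arXiv:gr-qc/0208090.

\bibitem{NYS} K. Nomura, D. Yoshida and J. Soda, Stability of magnetic black holes in general nonlinear electrodynamics, arXiv:2004.07560.

\bibitem{Pradhan} A. Pradhan, K. Ghaderi, M. Zeyauddin and A. Gulhane, Coupled gravitoelectromagnetic response of a magnetically supported generalized Hayward black hole in nonlinear electrodynamics, arXiv:2607.24982.

\bibitem{KunduriLucietti} H.~K. Kunduri and J. Lucietti, Classification of near-horizon geometries of extremal black holes, arXiv:1306.2517.

\bibitem{ChruscielTod} P.~T. Chru\'sciel and P. Tod, The classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior, Commun. Math. Phys. \textbf{271} (2007) 577.

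\bibitem{Tashiro} Y. Tashiro, Complete Riemannian manifolds and some vector fields, Trans. Amer. Math. Soc. \textbf{117} (1965) 251.

\bibitem{LiLucietti} C. Li and J. Lucietti, Electrovacuum spacetime near an extreme horizon, arXiv:1809.08164.

\end{thebibliography}

\end{document}
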